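\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pn}{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\par\medskip}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{On polynomial torus knots and the unknotting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koseleff and Pecker proved that, for odd $n>3$, the $(2,n)$ torus knot has no polynomial parametrization $(x,y,z)$ with $(\deg x,\deg y)\le(3,n+1)$. We give a short proof based on Rolle's theorem. It shows that $\deg y\ge 3u+1$ whenever $\deg x=3$ and the knot has unknotting number $u\ge1$. This bound is sharp for all $(2,n)$ torus knots.
\end{abstract}
\noindent{\bf keywords:} polynomial knots, torus knots, unknotting number, trigonometric polynomials\\
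{\bf Mathematics Subject Classification 2020:} 57K10, 14H50, 26C10

\section{Introduction}
Vassiliev \cite{Va} and Shastri \cite{Sh} showed that every knot is the closure in ${\bf S}^3$ of a polynomial curve in $\RR^3$. For the torus knot $K_n$ of type $(2,n)$, with $n\ge3$ odd, Ranjan and Shukla \cite{RS} obtained the degrees $(3,2n-2,2n-1)$, and Mishra \cite{Mi} proposed $(3,n+1,m)$. Koseleff and Pecker \cite{KP1} showed that the latter degrees occur only for the trefoil.
\pn
{\bf Theorem 1.}
{\it Let $n>3$ be odd. No polynomial parametrization $(x,y,z)$ of $K_n$ satisfies $(\deg x,\deg y)\le(3,n+1)$ in the lexicographic order, whatever the degree of $z$.}
\pn
Their proof describes the minimal diagrams of $K_n$ by means of the solved Tait conjectures, including the flyping theorem of Menasco and Thistlethwaite. It then estimates the second and fourth Newton sums of a polynomial, with three cases according to $n$ modulo~$3$.

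Later, Brugall\'e, Koseleff and Pecker \cite{BKP2} obtained the sharp bound $\deg y\ge(3n-1)/2$ when $\deg x=3$. They use a simplification theorem for trigonal diagrams \cite{BKP1}, Orevkov's braid method, and real pseudoholomorphic curves.

We deduce both results from one inequality, in which $u(K)$ denotes the unknotting number of $K$.
\pn
{\bf Theorem 2.}
{\it Let $(x,y,z)$ be a polynomial parametrization of a nontrivial knot $K$, with $\deg x\le3$. Then $\deg x=3$ and $\deg y\ge 3u(K)+1$.}
\pn
The idea is to count only the crossings on the last of the three arcs where $x$ is monotonic. There are at least $2u(K)$ of them, because lifting this arc unties the knot. They correspond to the zeros of a sine polynomial in $]0,2\pi/3[$, and Rolle's theorem bounds their number. The diagram need not be minimal or alternating, and we never have to identify it. To pass to Theorem~1 we quote a single classical fact, Murasugi's bound $u(K_n)\ge(n-1)/2$.

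Three ingredients are borrowed, and are proved here in the form needed. The trigonometric description of the crossings in Section~\ref{sine} comes from \cite{KP1}. Switching at most half of a set of crossings is a standard way to bound the unknotting number (see for instance \cite{He}). Counting zeros by differentiating until the highest frequency dominates is an idea of Sturm and Liouville (see \cite{BH}). The choice of the arc, the use of the relation (\ref{ends}) below, and Theorem~2 itself appear to be new.

In Section~\ref{models} we recover the minimal lexicographic degree of every $K_n$.

\section{The principal result}
A polynomial parametrization of a knot $K$ is an injective polynomial map $\RR\to\RR^3$, with nowhere vanishing derivative, whose image together with the point at infinity is a knot of type $K$.

The unknotting number $u(K)$ is the least number of crossing changes that make $K$ trivial. It is the same for $K$ and its mirror image. Murasugi \cite{Mu} proved that the signature of any knot satisfies $|\sigma(K)|\le2u(K)$. The symmetrized Seifert form of the usual surface spanning $K_n$ is definite of rank $n-1$, so $|\sigma(K_n)|=n-1$ and
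\begin{equation}\label{mura}
u(K_n)\ge\frac{n-1}2 .
\end{equation}

\begin{remark}\label{trivial}
A curve whose abscissa increases from $-\infty$ to a maximum and then decreases to $-\infty$ is unknotted. Indeed, the segments joining its points of equal abscissa sweep out a disc that it bounds in ${\bf S}^3$. Plane curves and graphs over an axis are also unknotted. Hence each coordinate of a nontrivial polynomial knot has at least two local extrema.
\end{remark}

\begin{definition}
A polynomial parametrization is {\em standard} if $x(t)=t^3-3t$ and the projection $t\mapsto(x(t),y(t))$ is an immersion with finitely many multiple points, all of them transversal double points of abscissa different from $\pm2$.
\end{definition}

\begin{lemma}\label{arc}
The projection of a standard parametrization of $K$ has at least $2u(K)$ crossings whose parameters $s<t$ satisfy $t>1$.
\end{lemma}
\Pf
Let $N$ be the number of these crossings. They are the crossings that lie on the arc $\mathcal A=\{t\ge1\}$. This arc does not cross itself, since $x$ increases along it. Changing $z$ into $-z$ if necessary, we may assume that $\mathcal A$ is the lower strand at no more than $N/2$ crossings. Let us switch those crossings, so that $\mathcal A$ is always the upper strand.

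The new diagram is that of a curve $(x(t),y(t),h(t))$, where $h$ is a smooth function with $h(t)\le0$ for $t\le1$ and $h(t)=t-1$ for $t\ge1$. Each horizontal plane of positive height meets this curve in exactly one point. By sliding these planes in the $x$-direction, we can therefore replace the abscissa along $\mathcal A$ by $-1-t$, without moving the rest of the curve.

Now the abscissa increases for $t\le-1$ and decreases for $t\ge-1$, so the curve is unknotted by Remark~\ref{trivial}. Thus $u(K)\le N/2$.
\EPf

\section{Proof of the main result}
\subsection{Sine polynomials}\label{sine}
Let $x(t)=t^3-3t$. For $s<t$, the equation $x(s)=x(t)$ reads $s^2+st+t^2=3$, that is,
$$\Bigl(\frac{t+s}2\Bigr)^2+\Bigl(\frac{t-s}{2\sqrt3}\Bigr)^2=1 .$$
Writing the two fractions as $\cos\alpha$ and $\sin\alpha$, we obtain each solution exactly once in the form
\begin{equation}\label{st}
s=2\cos(\alpha+\pi/3),\qquad t=2\cos(\alpha-\pi/3),\qquad 0<\alpha<\pi .
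\end{equation}
The common abscissa is $-2\cos3\alpha$, and $t>1$ if and only if $\alpha<2\pi/3$.

Expand $y(2\cos\theta)=\sum_{k=0}^{\deg y}a_k\cos k\theta$. The crossings correspond to the zeros in $]0,\pi[$ of
\begin{equation}\label{F}
F(\alpha)=y(t)-y(s)=\sum_{k=1}^{\deg y}2a_k\sin\frac{k\pi}3\,\sin k\alpha .
\end{equation}
The frequencies divisible by $3$ are absent from this sum.

The next two lemmas are proved in Section~\ref{proofs}. The first is a routine general position statement.
\pn
{\bf Lemma A.}
{\it Let $(x,y,z)$ be a polynomial parametrization of a nontrivial knot $K$, with $\deg x\le3$. Then $\deg x=3$, and $K$ has a standard parametrization of the same degrees.}
\pn
{\bf Lemma B.}
{\it Let $F(\alpha)=\sum_{k=1}^b c_k\sin k\alpha$, where the $c_k$ are real, $c_b\ne0$, and $c_k=0$ whenever $3$ divides $k$. Let $r\ge1$ be an integer. If $F$ has at least $2r$ distinct zeros in $]0,2\pi/3[$, then $b\ge3r+1$.}

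\subsection{Proof of the theorems}
By Lemma~A, we have $\deg x=3$ and we may take the parametrization to be standard. The function $F$ of (\ref{F}) is not identically zero, as there are finitely many crossings. By Lemma~\ref{arc} it has at least $2u(K)$ zeros in $]0,2\pi/3[$. Lemma~B gives $\deg y\ge3u(K)+1$, which is Theorem~2.

For $K=K_n$ with $n>3$, inequality (\ref{mura}) then gives
$$\deg y\ \ge\ \frac{3n-1}2\ >\ n+1,$$
and Theorem~1 follows.
\EPf

\subsection{Proof of lemmas A and B}\label{proofs}
{\bf Proof of lemma B.}
Put $L=2\pi/3$. Since $\cos kL=-1/2$ when $3$ does not divide $k$, we have
\begin{equation}\label{ends}
F(0)=0,\qquad F'(L)=-\tfrac12F'(0).
\end{equation}
Counting the origin, $F$ has at least $2r+1$ zeros in $[0,L[$. So we can find $2r$ points of $]0,L[$ where $F'$ changes sign. If these were the only zeros of $F'$ in $[0,L]$, then, their number being even, we would have $F'(0)F'(L)>0$, contrary to (\ref{ends}). Hence $F'$ has at least $2r+1$ distinct zeros in $[0,L]$. By Rolle's theorem, $F''$ has at least $2r$ distinct zeros in $]0,L[$.

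Thus $F''$ satisfies the same hypotheses as $F$. By induction, for every $j\ge0$ the function
$$
F_j(\alpha)=\frac{(-1)^j}{b^{2j}}\,F^{(2j)}(\alpha)=\sum_{k=1}^b c_k\Bigl(\frac kb\Bigr)^{2j}\sin k\alpha
$$
has $2r+1$ distinct zeros in $[0,L]$, the origin included.

As $j\to\infty$, the functions $F_j$ and $F_j'$ converge uniformly to $c_b\sin b\alpha$ and $bc_b\cos b\alpha$. Along a subsequence, the $2r+1$ zeros converge to zeros of $\sin b\alpha$. Their limits are distinct, for otherwise Rolle's theorem would produce a common zero of $\sin b\alpha$ and $\cos b\alpha$. So $\sin b\alpha$ has at least $2r+1$ zeros in $[0,L]$. This means that $2r\pi/b\le2\pi/3$, or $b\ge3r$. Finally $b\ne3r$, because $c_b\ne0$.
\EPf
\pn
{\bf Proof of lemma A.}
By Remark~\ref{trivial}, $x$ is a cubic with two local extrema, and $\deg y\ge3$. An affine change of $t$ and an increasing affine change of $x$ give $x=t^3-3t$.

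We shall add $\lambda t+\mu t^2$ to $y$, with $\lambda$ and $\mu$ small. This preserves the degrees. The map remains an embedding on $[-3,3]$, where the perturbation is $C^1$-small. No singularity can appear for $|t|>2$, since there $x'(t)\ne0$ and $x$ takes the value $x(t)$ only once. As $x$ is unchanged, the perturbation is a proper isotopy, and it preserves the knot type.

Write $y=P(x)+t\,Q(x)+t^2S(x)$ with polynomials $P,Q,S$, and first choose $\mu$ so that $S\not\equiv0$. With $s,t$ as in (\ref{st}), the quotient $R(\alpha)=(y(t)-y(s))/(t-s)$ is a trigonometric polynomial, so it has finitely many critical values. Adding $\lambda t$ to $y$ adds the constant $\lambda$ to both $Q$ and $R$. Hence, for all but finitely many $\lambda$:
\begin{itemize}
\item[(i)] $Q$ and $S$ have no common root;
\item[(ii)] the real zeros of $R$ are simple, and none is a multiple of $\pi/3$.
\end{itemize}
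The abscissa of a triple point would be a common root of $Q$ and $S$, so (i) excludes triple points. By (ii), $y'(1)=R(0)$ and $y'(-1)=R(\pi)$ are nonzero, so the projection is an immersion. Again by (ii), there are finitely many double points, and their abscissae $-2\cos3\alpha$ differ from $\pm2$. At each of them the two branches are graphs over the $x$-axis whose difference $(t-s)R$ has a simple zero, so they are transversal.
\EPf

\section{Parametrized models of $K_n$}\label{models}
Let $n=2r+1\ge3$, and let $T_k$ be the Chebyshev polynomial of degree $k$. Koseleff and Pecker showed that $(T_3,T_{3r+1},T_{3r+2})$ parametrizes $K_n$, up to mirror image (see \cite[\S4.3]{KP2}). So the bound of Theorem~2 is attained.

The third degree of this model is also minimal. Suppose that $K_n$ has a parametrization of degrees $(3,3r+1,m)$ with $m\le3r+1$. For a suitable real $c$ we have $\deg(z-cy)\le3r$. Then $(x,\,z-cy,\,-y)$ parametrizes $K_n$, which contradicts Theorem~2 and (\ref{mura}). The minimal lexicographic degree of $K_n$ is therefore
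$$\Bigl(3,\ \frac{3n-1}2,\ \frac{3n+1}2\Bigr),$$
as first proved in \cite{BKP2}. For $n=3,5,7,9$ these are the degrees of the examples of \cite{KP1}.

\section*{Conclusion}
Counting the crossings of a single arc proves the theorem of Koseleff and Pecker and its sharp form at the same time. The bound $3u+1$ is not sharp for all two-bridge knots. In particular, it does not give the degrees of the twist knots, which are also determined in \cite{BKP2}.

\end{document}
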